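\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline{b}}
\newcommand{\dt}{{\rm d}_t}
\newcommand{\rd}{{\rm d}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

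\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Stability of amplified pulses\\ and validity of the Mach stem equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasilinear hyperbolic boundary value problems in two space dimensions for which the uniform Kreiss-Lopatinskii condition fails in the hyperbolic region. A boundary pulse of width $\eps$ and amplitude $\eps^2$ then creates waves of amplitude $\eps$, which Majda and Rosales described formally by a nonlocal Burgers equation. Coulombel and Williams solved this ``Mach stem equation'', found a competing equation, and left open whether exact solutions follow either one. We prove that, for small $\eps$, the exact solution exists on every compact time interval on which the Majda-Rosales profiles are smooth, and differs from their approximation by $O(\eps^2)$. The competing equation is therefore incorrect in general.

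The source profile is ${\mathcal C}^\infty$ and of any size. We assume no analyticity, no nonresonance condition, and no bound on the number of phases. The result extends to the free boundary problem for weakly stable shock and detonation fronts. The main step is an estimate for the linearized problem with constants that are polynomial in $1/\eps$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General presentation}

This article concerns the stability of high frequency solutions to quasilinear hyperbolic boundary value problems that are only weakly well-posed. We work in the WR class of \cite{BRSZ}, where the boundary amplifies waves at certain critical frequencies. The classical example is a weakly stable shock or detonation front. Majda and Rosales \cite{MR,MR2} found by a formal expansion that a short pulse on such a front obeys a Burgers equation with a nonlocal quadratic term. They proposed the steepening of its solutions as the cause of spontaneous Mach stem formation. There is a parallel formal theory for supersonic vortex sheets \cite{AM,LX}.

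Amplified expansions have been justified for linear problems \cite{CG} and for semilinear problems \cite{CGW,CWp}. Our starting point is the work of Coulombel and Williams \cite{CW} on the quasilinear case. They derive the Mach stem equation for general systems, prove that it is locally well-posed, and build approximate solutions. They leave two questions open. Do exact solutions exist, and stay close to the approximate ones, on a time interval independent of the wavelength $\eps$? And is the equation of \cite{MR} the correct one? The second question arises because the large period limit of the equation for wavetrains is a {\sl different} equation \cite[Appendix B]{CW}.

The obstacle is that the linearized problem loses one derivative, while its zero order coefficients have size $1$ and vary on the scale $\eps$. The method of \cite{C} then controls solutions only for times that tend to zero with $\eps$. The closest earlier work is that of Williams \cite{W}, on a model with constant principal part and a periodic zero order coefficient. He proves estimates that are polynomial in $1/\eps$ for certain coefficients with one-sided spectrum, and for problems with one incoming phase and one critical line. He also shows that with two incoming phases a wave can be amplified repeatedly. Kilque \cite{Ki} finds related instabilities in simplified profile equations. The nonlocal term of the Mach stem equation requires at least two incoming phases, so the problem of \cite{MR} lies outside the favorable cases.

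We answer both questions for pulses in two space dimensions. The exact solution exists as long as the profiles of \cite{MR} are smooth, and it follows them. This holds for all the two-dimensional systems considered in \cite{CW}, and for shock fronts.

The reason for stability is that a wave which crosses a pulse interacts with it only for a time $O(\eps)$. This compensates for the amplification factor $1/\eps$. A wave which travels with the pulse interacts for a long time, but produces no outgoing wave at leading order. We turn these two facts into an estimate with growth rate $O(|\log \eps|)$. We combine it with approximate solutions of arbitrarily high order, which we construct without a WKB cascade, since the pulse correctors in \cite{CW} become unbounded after the second one.

We do not treat wavetrains, characteristic boundaries, or higher dimensions. Nor do we prove that the profiles break, or describe the solution after they do.

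\subsection*{Notation}

We set $\Omega_T:=(-\infty,T]_t\times\R_y\times[0,\infty)_x$ and $\langle\cdot\rangle:=(1+|\cdot|^2)^{1/2}$. The constants implied by $\lesssim$ do not depend on $\eps$ or on the Laplace parameter $\gamma$. A smooth function belongs to $\mathscr S$ if it vanishes for $t<0$ and if each of its derivatives is $O(\langle\theta\rangle^{-n})$ for all $n$, uniformly in the variables other than $\theta$.

\subsection{The equations and main assumptions}

We consider the problem
\begin{equation}\label{pb}
\begin{cases}
\partial_t u+A_1(u)\,\partial_y u+A_2(u)\,\partial_x u=0 & \text{in }\Omega_T\,,\\
b(u|_{x=0})=\eps^2\,G\big(t,y,\varphi_0(t,y)/\eps\big)\,,&\\
u|_{t<0}=0\,.
\end{cases}
\end{equation}
The real matrices $A_1,A_2$ and the $\R^p$-valued map $b$ are smooth near $0\in\R^N$, and $b(0)=0$. The source $G(t,y,\theta)\in\mathscr S$ is defined for $t\le T_0$. We write $B:=\rd b(0)$.

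\begin{assumption}[Hyperbolicity and noncharacteristic boundary]\label{A1}
The matrices $A_1(u),A_2(u)$ are block diagonal in a fixed splitting of $\R^N$. For $u$ near $0$ and $(\eta,\xi)\ne0$, each block of $\eta A_1(u)+\xi A_2(u)$ has real semisimple eigenvalues of constant multiplicity. The matrix $A_2(0)$ is invertible and has $p$ positive eigenvalues.
\end{assumption}

The usual case is that of a single block. We shall use two blocks for shock fronts. Set
\[
K:=A_2^{-1},\qquad M:=-A_2^{-1}A_1,\qquad \cA(u,\zeta):=i\big(\eta\,M(u)-z\,K(u)\big),
\]
where $\zeta=(z,\eta)\neq0$, $z=\tau-i\gamma$ and $\gamma\ge0$. For $\gamma>0$, the stable subspace $\E^s(\zeta)$ of $\cA(0,\zeta)$ has dimension $p$, and it extends continuously to $\gamma=0$ \cite{K,Met}. The Lopatinskii determinant is the determinant of $B$ restricted to $\E^s(\zeta)$. Let $\Upsilon$ be its zero set.

\begin{assumption}[WR class]\label{A2}
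The set $\Upsilon$ lies in $\{\gamma=0\}$. At each of its points, $\cA(0,\zeta)$ is diagonalizable with purely imaginary eigenvalues, no eigenvalue belongs to two blocks, and the Lopatinskii determinant has a simple zero with respect to $z$.
\end{assumption}

Such points are not glancing, see \cite[Section 1.2]{CW}. Near them, for small $u$, the eigenvalues of $\cA(u,\zeta)$ are semisimple, of constant multiplicity, analytic in $\zeta$ with nonzero $z$-derivative, and imaginary for $\gamma=0$. Since $\E^s(z,0)$ does not depend on $z$, we have $\eta\neq0$ on $\Upsilon$. Hence $\Upsilon$ is a union of punctured lines $\tau+c\,\eta=0$, where $c$ ranges over a finite set $\mathsf C$.

\begin{assumption}[Critical phase]\label{A3}
We have $\varphi_0=\underline\tau\,t+\underline\eta\,y$ with $(\underline\tau,\underline\eta)\in\Upsilon$.
\end{assumption}

Taking $\varphi_0$ as a new coordinate in place of $y$, {\sl we assume from now on that $\varphi_0=y$}, so that $0\in\mathsf C$. Let $\omega_m$ be the distinct eigenvalues of $M_0:=M(0)$, with eigenspaces $\E_m$ and spectral projectors $\Pi_m$. The interior phases are $y+\omega_m x$. We set $K_0:=K(0)$ and $q(v,w):=(\rd M(0)\cdot v)\,w$. By constant multiplicity,
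\[
\Pi_m K_0\,w=\kappa_m\,w\,,\qquad \Pi_m\,q(v,w)=(\rd\omega_m\cdot v)\,w\qquad\text{for } w\in\E_m\,,
\]
where $1/\kappa_m$ is the normal group velocity and $\rd\omega_m$ is the differential of the eigenvalue at $u=0$. The index $m$ is incoming ($m\in\cI$) if $\kappa_m>0$, and outgoing ($m\in\cO$) if $\kappa_m<0$. Then $\E^s(0,1)=\oplus_{m\in\cI}\E_m$.

\begin{assumption}[Self-interaction]\label{A4}
For $m\in\cI$, the map $q$ is symmetric on $\E_m\times\E_m$.
\end{assumption}

This is automatic for strictly hyperbolic systems. It also holds if $A_i=\rd f_i$, since then $q=-K_0\,(\rd^2f_1+\omega_m\,\rd^2f_2)$ on $\E_m\times\E_m$. Our assumptions therefore follow from those of \cite[Theorem 1.11]{CW} in dimension two.

\subsection{Main result for pulses}

Let the real vector $e=\sum_{m\in\cI}e_m$, with $e_m\in\E_m$, span the line ${\rm Ker}\,B\cap\E^s(0,1)$. Let $\ub$ be a real linear form with kernel $B\,\E^s(0,1)$. For $j\in\cO$ and $k,l\in\cI$, set
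\begin{gather*}
\mu_{jkl}:=\ub\,B\,\Pi_j\,q(e_k,e_l)\,,\qquad
\iota:=\sum_{j\in\cO,\,m\in\cI}\frac{\ub\,B\,\Pi_jK_0\,e_m}{\omega_j-\omega_m}\,,\\
\upsilon:=\frac12\,\ub\,\rd^2b(0)(e,e)+\frac12\sum_{j\in\cO,\,m\in\cI}\frac{\mu_{jmm}}{\omega_m-\omega_j}\,,\\
\F_{jkl}(u,v)(\theta):=\int_0^{+\infty}u\big(\theta+(\omega_k-\omega_j)X\big)\,v\big(\theta+(\omega_l-\omega_j)X\big)\,\rd X\,.
\end{gather*}
We shall check that $\iota\ne0$. Let $\sum'$ denote the sum over $j\in\cO$ and $k,l\in\cI$ with $k\ne l$. The Mach stem equation for $a(t,\theta)$ is
\begin{equation}\label{MR}
\iota\,\partial_ta+\upsilon\,\partial_\theta(a^2)-\partial_\theta{\sum}'\mu_{jkl}\,\F_{jkl}(a,\partial_\theta a)=\ub\,\partial_\theta G(t,0,\theta)\,.
\end{equation}
The interior profiles $\sigma_m(t,x,\theta)\in\E_m$, $m\in\cI$, solve
\begin{equation}\label{Bu}
\partial_x\sigma_m+\kappa_m\,\partial_t\sigma_m=(\rd\omega_m\cdot\sigma_m)\,\partial_\theta\sigma_m\,,\qquad\sigma_m|_{x=0}=a\,e_m\,.
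\end{equation}
These are the equations of \cite[Sections 5 and 6]{CW}. In our coordinates the slow variable $y$ of \cite{CW} enters \eqref{MR} only as a parameter, and we have frozen it at the center of the pulse. By Lemma \ref{profile} below, there is a largest $T^*\in(0,T_0]$ such that \eqref{MR}, \eqref{Bu} have a solution in $\mathscr S$ on $\{t\le T\}$ for every $T<T^*$. We set
\[
\sigma(t,y,x):=\sum_{m\in\cI}\sigma_m\Big(t,x,\frac{y+\omega_mx}{\eps}\Big)\,.
\]

\begin{theo}\label{main}
Let Assumptions \ref{A1}--\ref{A4} hold, let $0<T<T^*$, and let $s$ be large enough. There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, the problem \eqref{pb} has a unique solution $u_\eps\in H^s(\Omega_T)$, and
\begin{equation}\label{err}
\|u_\eps-\eps\,\sigma\|_{L^\infty(\Omega_T)}+\eps\,\|\nabla(u_\eps-\eps\,\sigma)\|_{L^\infty(\Omega_T)}\le C\,\eps^2\,.
\end{equation}
There is also an integer $n$ such that the same conclusions hold if one adds to the boundary datum any function $g_\eps$ that vanishes for $t<0$ and satisfies $\|g_\eps\|_{H^n}\le\eps^n$.
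\end{theo}

In Appendix \ref{app} we deduce that the other amplitude equations of \cite[Appendix B]{CW} do not describe exact solutions in general.

\subsection{Main result for shock fronts}

Consider a front $x=\psi(t,y)$ that moves into a uniform medium:
\begin{equation}\label{shock}
\begin{cases}
\partial_tU+\partial_yf_1(U)+\partial_xf_2(U)=0\,,&x>\psi\,,\\
\partial_t\psi\,[U]+\partial_y\psi\,[f_1]-[f_2]=\eps^2\,G(t,y,y/\eps)\,,&x=\psi\,,\\
(U,\psi)=(\underline U,0)\,,&t<0\,.
\end{cases}
\end{equation}
Here $[U]=U-U^-$ and $[f_i]=f_i(U)-f_i^-$, with constant vectors $U^-,f_1^-$ and $f_2^-=f_2(\underline U)$. The equation of state may differ on the two sides, so detonations with instantaneous reaction are included. We call the planar front {\sl weakly stable} if:
\begin{itemize}
\item the system is hyperbolic with constant multiplicity near $\underline U$;
\item the matrix $\rd f_2(\underline U)$ is invertible and has exactly one negative eigenvalue;
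\item Assumption \ref{A2} holds at $\underline U$ for Majda's determinant \cite{Ma}
\begin{equation}\label{Majda}
\det\big(\rd f_2(\underline U)\,\E^s(\zeta)\,,\ z\,[U]+\eta\,[f_1]\big)\,.
\end{equation}
\end{itemize}
This is the regime of \cite{MR}; see \cite{C} and \cite[Chapter 15]{BS} for gas dynamics. As above, we choose coordinates in which \eqref{Majda} vanishes at $(0,1)$. Section \ref{sectshock} associates with \eqref{shock} a system \eqref{MR}, \eqref{Bu}, in which the nonlocal term couples the waves radiated behind the front. Let $T^*$ be its lifespan.

\begin{theo}\label{mainshock}
Let the planar front be weakly stable, and let $0<T<T^*$. For small $\eps$, the problem \eqref{shock} has a classical solution $(U_\eps,\psi_\eps)$ for $t\le T$. Uniformly in $(t,y)$,
\[
\partial_y\psi_\eps=\eps\,a(t,y/\eps)+O(\eps^2)\,,\qquad\partial_y^2\psi_\eps=\partial_\theta a(t,y/\eps)+O(\eps)\,.
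\]
\end{theo}

Thus the curvature of the exact front is governed by the Mach stem equation. If $G$ is switched off at some time, the theorem describes from then on the free evolution of a pulse on the front.

\part{Approximate solutions}

\section{The leading profile}

\subsection{Preliminary reductions}

We write $v_m:=\Pi_mv$, and choose a scalar product for which the $\E_m$ are orthogonal. We set
\[
L_0:=\partial_x+K_0\,\partial_t-M_0\,\partial_y\,,\qquad\cP_0v:=(L_0v,Bv|_{x=0})\,,\qquad
P:=\sum_{j\ne k}\frac{\Pi_jK_0\Pi_k}{\omega_j-\omega_k}\,.
\]
The commutator $[M_0,P]$ is the off-diagonal part of $K_0$. Hence $\E^s(z,1)=(I+zP+O(z^2))\,\E^s(0,1)$, and the $z$-derivative of the Lopatinskii determinant at $(0,1)$ is a multiple of $\ub BPe=\iota$. This shows that $\iota\ne0$.

We next make the change of unknown
\[
u=\Psi(\tilde u):=\tilde u+\frac12\sum_{m\in\cI}\sum_{j\ne m}\frac{\Pi_j\,q(\tilde u_m,\tilde u_m)}{\omega_m-\omega_j}\,,
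\]
a quadratic version of the normalized coordinates of \cite{LZK}. It conjugates $K$ and $M$ by $\rd\Psi$. For $w\in\E_l$, it adds $(M_0-\omega_l)\,\rd^2\Psi(v,w)$ to $q(v,w)$. By Assumption \ref{A4}, the new system satisfies
\begin{equation}\label{normal}
q(\E_m,\E_m)\subset\E_m\quad(m\in\cI)\,,\qquad 2\,\upsilon=\ub\,\rd^2b(0)(e,e)\,,
\end{equation}
with the same $\upsilon$ as before. The equations \eqref{MR}, \eqref{Bu} are unchanged, and \eqref{err} for $\tilde u$ implies \eqref{err} for $u$. We assume \eqref{normal} from now on.

We use two standard facts. First, $\cP_0$ has a causal inverse, given by the Laplace-Fourier transform. It is bounded from data with one tangential derivative in $e^{\gamma t}L^2$ to solutions and traces in $e^{\gamma t}L^2$, for every $\gamma>0$. See \cite{CG}; the estimate is also the constant coefficient case of Proposition \ref{HF} below, whose proof does not use this fact.

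Second, we fix $V$ so large that the planes $x=Vt+{\rm const}$ are spacelike and $V\kappa_m>1$ for $m\in\cI$. If a solution of one of our linear systems vanishes for $t<0$, and its interior source vanishes for $x>Vt$, then the solution vanishes for $x>Vt$. This is uniqueness for the Cauchy problem.

\subsection{Solvability of the profile equations}

\begin{lem}\label{profile}
The equations \eqref{MR}, \eqref{Bu} have a unique solution in $\mathscr S$ on some time interval $(-\infty,T]$ with $T>0$.
\end{lem}

\begin{proof}
The version with finite regularity is in \cite[Section 6]{CW}. We need a lifespan that does not depend on the regularity. Write $\F=\F_{jkl}$, and use primes for $\theta$-derivatives. As in \cite{CW}, the identity
\begin{equation}\label{ibp}
(\omega_k-\omega_j)\,\F(u',v)+(\omega_l-\omega_j)\,\F(u,v')=-u\,v
\end{equation}
turns \eqref{MR} into a Burgers equation perturbed by terms $\F(a',a')$. It also shows that $\partial_\theta^n\F(a',a')$ is a linear combination of $\F(a^{(n)},a'')$ and of the products $a^{(i)}a^{(n+1-i)}$, $1\le i\le\max(n,1)$.

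Set $\|a\|_{n,r}:=\sum_{i\le n}\|\langle\theta\rangle^ra^{(i)}\|_{L^1}$. Taking the arguments of $u$ and $v$ as integration variables, we find
\[
\|\F(u,v)\|_{0,r}\lesssim\|u\|_{0,r}\|v\|_{0,0}+\|u\|_{0,0}\|v\|_{0,r}\,.
\]
The usual iteration thus gives a unique local solution for each of these norms with $n\ge2$, and
\[
\frac{\rd}{\rd t}\|a\|_{n+1,0}\lesssim1+\|a\|_{n,0}\|a\|_{n+1,0}\,,\qquad
\frac{\rd}{\rd t}\|a\|_{n,r}\lesssim1+\|a\|_{n,0}\|a\|_{n,r}\,.
\]
By induction, the lifespan is the same for all $(n,r)$. Time derivatives are obtained from the equation. Finally, \eqref{Bu} is solved by characteristics: $\sigma_m=\varsigma\,e_m$, where $\varsigma=a\big(t-\kappa_mx,\theta+(\rd\omega_m\cdot e_m)\,x\,\varsigma\big)$.
\end{proof}

\section{Construction of approximate solutions of arbitrarily high order}

\subsection{Some classes of waves}

We fix $T<T_1<T^*$ and introduce the operators
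\[
D:=\eps\,\partial_y\,,\qquad X_m:=\partial_x-\omega_m\partial_y\,,\qquad{\bf T}_m:=X_m+\kappa_m\partial_t\,,\qquad E:=(1+\partial_y)^{-1}.
\]
Thus $E$ is convolution with $e^{-y}{\bf 1}_{y>0}$. A {\sl scaled derivative} is a product of operators $\partial_t$, $D$ and $\eps\partial_x$.

\begin{defn}
The class $\cL$ consists of the families, indexed by $\eps$, of smooth functions on $\Omega_{T_1}$ that vanish for $x>Vt$ and whose scaled derivatives of every order $\ge 0$ are $O(\eps)$ in $L^1(\Omega_{T_1})$. The class $\cL_0$ is defined in the same way on the boundary. We set
\[
\cW_m:=\{w\in\cL:X_mw\in\cL\}\,,\qquad\cW:=\sum_m\cW_m\,,\qquad\cW_\cI:=\sum_{m\in\cI}\cW_m\,,\qquad\cZ:=E\,\cW\,.
\]
\end{defn}

We use the same letters for scalar and vector valued families. Each class is stable under $E$ and under scaled derivatives. In this section $a$ and $\sigma_m$ are evaluated at $\theta=y/\eps$ and $\theta=(y+\omega_mx)/\eps$ respectively. Then $a\in\cL_0$, while $\sigma_m$ and $X_m\sigma_m$ belong to $\cW_m$. For $j\in\cO$, we define $I_j:\cL\to\cL_0$ by
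\[
I_jh(t,y):=\int_0^{+\infty}h(t+\kappa_jx,\,y-\omega_jx,\,x)\,\rd x\,.
\]
Since $\kappa_j<0$, this involves only past values of $h$.

\begin{lem}\label{classes}
(a) Elements of $\cW$ are $O(1)$ in $L^\infty$ and have traces in $\cL_0$. Elements of $\cZ$ are $O(\eps)$ in $L^\infty$.

(b) We have $\cW\,\cL\subset\cL$, $\cW\,\cW_m\subset\cW_m$, and $\cW_j\,\cW_k\subset\eps\cL\subset\cW_m$ for $j\ne k$.

(c) We have $\eps\cL\subset E\cL$, $\eps\cL_0\subset E\cL_0$, $\eps\cW\subset\cZ\subset\cW_m$ and $\cZ\,\cW_m\subset\eps\cW_m$.

(d) Let $h\in\cL$. For $m\in\cI$, the causal solution of ${\bf T}_mw=h$ with a trace prescribed in $\cL_0$ lies in $\cW_m$. For $j\in\cO$, the causal solution ${\bf T}_j^{-1}h$ lies in $\cW_j$ and has trace $-I_jh$. Moreover ${\bf T}_j^{-1}(\cW_\cI+E\cL)\subset\cZ$.
\end{lem}

\begin{proof}
For $w\in\cW_m$, let $w^*(\xi)$ be the integral of $|\partial_tX_mw|$ over the plane $y+\omega_mx=\xi$, with respect to $\rd t\,\rd x$. Then
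\begin{equation}\label{envelope}
|w|\le w^*(y+\omega_mx)\,,\qquad\|w^*\|_{L^1}\lesssim\eps\,,\qquad\|w^*\|_{L^\infty}\le\|\partial_\xi w^*\|_{L^1}\lesssim1\,.
\end{equation}
This gives (a), because $|Ew|\le\|w^*\|_{L^1}$. It also shows that a product of waves from two different families is $O(\eps^2)$ in $L^1$, as in Glimm's interaction estimate \cite{Gl}. Leibniz's rule then gives (b).

For (c), we use $\eps h=E(\eps h+Dh)$ and, for $w\in\cW_j$,
\[
X_mEw=EX_jw+(\omega_j-\omega_m)(1-E)\,w\,.
\]
This proves all the inclusions but the last. For $w'\in\cW_m$, we have
\[
X_m(w'Ew)=(X_mw')\,Ew+w'EX_jw+(\omega_j-\omega_m)\,w'(1-E)w\,.
\]
The first and third terms lie in $\eps\cL$ by (a) and (b). So does the second, by \eqref{envelope} and the bound $\|EX_jw\|_{L^1_{t,x}L^\infty_y}\lesssim\eps$.

Part (d) follows by integration along characteristics. For the last inclusion, note that for $h\in\cW_m$ with $m\in\cI$,
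\[
(\omega_m-\omega_j)\,\partial_y{\bf T}_j^{-1}h=h-{\bf T}_j^{-1}(X_m+\kappa_j\partial_t)h\in\cW\,.\qedhere
\]
\end{proof}

\subsection{The constant coefficient solution operator}

We call $w$ {\sl polarized} if $w=\sum_{m\in\cI}w_m$, where $w_m\in\cW_m$ takes values in $\E_m$. Our classes of solutions and of data are
\[
\cX:=\{\text{polarized families}\}+\cZ\,,\qquad\cY:=\cW_\cI\times\eps\cL_0\,.
\]

\begin{lem}\label{free}
The operator $\cP_0^{-1}$ maps $\cY$ into $\cX$. Suppose in addition that the data are $(Dh+\eps F',\eps g')$, with $h$ polarized, $F'\in\cL$ and $g'\in\cL_0$. Then the solution belongs to $w+\cZ$, whenever the polarized family $w$ and the function $\alpha\in\cL_0$ satisfy
\begin{equation}\label{lead}
{\bf T}_mw_m=Dh_m\,,\quad w_m|_{x=0}=\alpha\,e_m\,,\quad
\iota\,\partial_t\alpha\equiv D\,\ub\Big(g'+\sum_{j\in\cO}B\,\Pi_jI_jF'\Big)\mod\eps\cL_0\,.
\end{equation}
\end{lem}

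\begin{proof}
We build a parametrix that gains one power of $E$ at each stage.

\step{Step 1: the parametrix.}
Let ${\bf T}:=\sum_m{\bf T}_m\Pi_m$. The definition of $P$ and the identity $\partial_yE=1-E$ give
\[
L_0\,(I+EP\partial_t)=(I+EP\partial_t)\,{\bf T}+E\,R(\partial_t)\,,
\]
where $R$ is a polynomial with constant matrix coefficients. Take data in the larger class $\cY':=(\cW_\cI+E\cL)\times E\cL_0$, say $(F,g)$, and solve ${\bf T}v=(I-EP\partial_t)F$. The outgoing part $v_\cO$ of $v$ lies in $\cZ$ by Lemma \ref{classes}(d). For the incoming part we prescribe the trace $\alpha\,e+\check v$, where $\check v$ takes values in a complement of $e$ in $\E^s(0,1)$, and
\begin{equation}\label{trace}
\iota\,\partial_t\alpha=(1+\partial_y)\,\ub\,(g-Bv_\cO)\,,\qquad B\check v=g-Bv_\cO-BPe\,E\partial_t\alpha\,.
\end{equation}
The first equation says that $\ub$ annihilates the right side of the second. We obtain $\alpha\in\cL_0$ and $\check v\in E\cL_0$. Then $U:=(I+EP\partial_t)v$ lies in $\cX$, and
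\[
\cP_0U-(F,g)=E\Big(R(\partial_t)v-EP^2\partial_t^2F\,,\ BP\partial_t(\check v+v_\cO|_{x=0})\Big)\in E\,\cY'.
\]
We repeat the construction. The further corrections lie in $E\cX\subset\cZ$, and they reduce the error to an element of $E^n(\cL\times\cL_0)$, for any given $n$.

\step{Step 2: the remainder.}
We claim that $\|\cP_0^{-1}(F,g)\|_{L^1(\Omega_{T_1})}$ is bounded by the $L^1$ norms of a fixed number of $(t,y)$-derivatives of $(F,g)$, for data that vanish for $x>Vt$. By a partition of unity and translation, we may assume that the data are supported in $|y|\le1$. Subtracting $-\int_x^\infty F$ from the solution makes the interior source bounded in $x$. Sobolev's embedding then bounds the data in the $L^2$-based norms. We apply the $L^2$ estimate for $\cP_0$ to the solution $U$, to its tangential derivatives, and to $yU$, which satisfies $L_0(yU)=yL_0U-M_0U$. This bounds $\langle y\rangle U$ in $L^2$. Since $U=0$ for $x>Vt$, the claim follows.

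For $n$ large, the solution $U$ with data in $E^n(\cL\times\cL_0)$ therefore satisfies $U,\partial_yU,\partial_y^2U\in\cL$. Here the derivatives $\eps\partial_x$ are recovered from the equation. The equation also gives $(1+\partial_y)U\in\cW$, so $U\in\cZ$. This proves the first assertion.

\step{Step 3: the leading part.}
For $F=Dh+\eps F'$, we have $EF\in\eps(\cW_\cI+E\cL)$. In Step 1, we thus get $v_j\in\eps\,{\bf T}_j^{-1}\Pi_jF'+\eps\cZ$ for $j\in\cO$, and \eqref{trace} reduces to the congruence in \eqref{lead}. For $m\in\cI$, we have ${\bf T}_mv_m\in Dh_m+E\cL$. Hence $v_m-w_m$ has a source in $E\cL$ and a trace in $E\cL_0$, so it belongs to $\cZ$.
\end{proof}

\subsection{Construction of correctors}

\begin{prop}\label{approx}
There is $U\in\sigma+\cZ$ such that $u^a:=\eps\,U$ solves \eqref{pb} in $\Omega_{T_1}$, up to errors that belong to $\eps^n(\cL\times\cL_0)$ for every $n$.
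\end{prop}

\begin{proof}
With $u=\eps U$, the problem \eqref{pb} reads
\begin{gather*}
{\mathcal F}(U):=\cP_0U-\bQ(U,U)-(0,\eps G)-\eps\,{\mathcal R}(U)=0\,,\\
\bQ(U,U'):=\Big(q(U,DU')\,,\,-\frac\eps2\,\rd^2b(0)(U,U')|_{x=0}\Big)\,.
\end{gather*}
The remainder ${\mathcal R}(U)$ is a sum of products of components of $U,DU,\partial_tU$ with smooth functions of $\eps U$, and its boundary part has an extra factor $\eps$. Multiplication by a smooth function of $\eps U$ preserves $\cW_m$, since $\eps X_mU$ is bounded with all its scaled derivatives. By Lemma \ref{classes}, $\bQ$ and ${\mathcal R}$ take values in $\cY$ on $\cX$. Moreover,
\begin{equation}\label{gain}
\bQ(\cX,\cZ)+\bQ(\cZ,\cX)\subset\eps\cY\,,\qquad{\mathcal R}(U+\eps^nU')-{\mathcal R}(U)\in\eps^n\cY\quad(U,U'\in\cX)\,.
\end{equation}

\step{Step 1: the first approximation.}
Let $U^1:=\cP_0^{-1}\big(\bQ(\sigma,\sigma)+(0,\eps G)\big)$. By \eqref{normal} and Assumption \ref{A4}, these data have the form in Lemma \ref{free}, with
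\[
h_m=\tfrac12\,q(\sigma_m,\sigma_m)\,,\qquad F'=\eps^{-1}\sum_{k\ne l}q(\sigma_k,D\sigma_l)\,,\qquad\ub\,g'=\ub\,G-\upsilon\,a^2.
\]
Set $x=\eps X$ in the integral $I_jF'$. The integrand decays rapidly in $(y/\eps,X)$, and its slow variables are $(t+\eps\kappa_jX,\eps X)$. Taylor's formula gives
\[
\eps^{-1}\,\ub\,B\,\Pi_jI_j\,q(\sigma_k,D\sigma_l)\equiv\mu_{jkl}\,\F_{jkl}(a,\partial_\theta a)\mod\eps\cL_0\,.
\]
Likewise $G(t,y,y/\eps)\equiv G(t,0,y/\eps)$. Thus \eqref{MR}, \eqref{Bu} say that $(w,\alpha)=(\sigma,a)$ solves \eqref{lead}. Hence $U^1\in\sigma+\cZ$, and ${\mathcal F}(U^1)\in\eps\cY$ by \eqref{gain}. It is the causality of $I_j$ that selects the half-line $X>0$ in \eqref{MR}.

\step{Step 2: the linearized equations.}
Set $\bQ'U:=\bQ(\sigma,U)+\bQ(U,\sigma)$. Given $R\in\cY$, we construct $U'\in\cX$ such that
\begin{equation}\label{lin}
\cP_0U'-\bQ'U'-R\in\eps\cY\,.
\end{equation}
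Write $\cP_0^{-1}R\in w^0+\cZ$ with $w^0$ polarized. It suffices to find a polarized $w$ with $\cP_0^{-1}\bQ'(w^0+w)\in w+\cZ$. Indeed, $U':=\cP_0^{-1}(R+\bQ'(w^0+w))$ then belongs to $w^0+w+\cZ$, and \eqref{gain} gives \eqref{lin}. By Lemma \ref{free}, we must solve
\begin{gather}
{\bf T}_mw_m-D\big((\rd\omega_m\cdot\sigma_m)\,w_m\big)=F_m\,,\qquad w_m|_{x=0}=\alpha\,e_m\,,\label{l1}\\
\iota\,\partial_t\alpha+2\upsilon\,D(a\alpha)-\eps^{-1}D{\sum}'\ub B\Pi_jI_j\big(q(\sigma_k,Dw_l)+q(w_l,D\sigma_k)\big)\equiv F_0\,,\label{l2}
\end{gather}
the second equation being understood modulo $\eps\cL_0$. The sources $F_m\in\cW_m$ and $F_0\in\cL_0$ are determined by $w^0$.

A polarized solution of \eqref{l1} satisfies $X_lw_l\in\cW_l$. If $k\ne l$, and if $f,X_kf\in\cW_k$ and $f',X_lf'\in\cW_l$ are scalar, Lemma \ref{classes}(b) gives
\[
\eps\,{\bf T}_j(ff')\equiv(\omega_k-\omega_j)\,f'Df+(\omega_l-\omega_j)\,fDf'\mod\eps^2\cL\,.
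\]
Since $I_j{\bf T}_j(ff')=-ff'|_{x=0}$, we can move the derivatives in \eqref{l2} from $w_l$ to $\sigma_k$. So \eqref{l2} follows from an equation
\begin{equation}\label{l3}
\partial_t\alpha+c_1\,a\,D\alpha+c_2\,\alpha\,Da+\eps^{-1}{\sum}'I_j\,\beta_{jkl}(D^2\sigma_k,w_l)=F_0/\iota\,,
\end{equation}
with real constants $c_1,c_2$ and bilinear forms $\beta_{jkl}$.

We solve \eqref{l1}, \eqref{l3} by iteration. Let $\|f\|$ denote the sum of the $L^1$ norms of $e^{-\gamma t}\partial_t^iD^{i'}f$ for $i+i'\le n$. The vector field in the equation for $w_l$ is uniformly transversal to the planes $y+\omega_kx=\xi$, $k\ne l$. We integrate the equations for the moduli of $w_l$ and of its derivatives, first over $\Omega_{T_1}$, and then over the side of such a plane from which the field exits. For large $\gamma$, this bounds the norm of $w_l$, and the norm of its restriction to the plane, by $C(\|\alpha\|+\|F_l\|)$. By \eqref{envelope} applied to the derivatives of $\sigma_k$, the nonlocal term in \eqref{l3} obeys the same bound. Solving the transport equation \eqref{l3} gains a factor $1/\gamma$. The iteration therefore contracts for $\gamma$ large, depending on $n$ but not on $\eps$. We obtain $\alpha\in\cL_0$ and, using \eqref{l1} for the normal derivatives, $w_m\in\cW_m$.

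\step{Step 3: conclusion.}
Suppose that $U^n\in\sigma+\cZ$ and ${\mathcal F}(U^n)=-\eps^nR$, with $R\in\cY$ and $n\ge1$. Let $U^{n+1}:=U^n+\eps^nU'$, with $U'$ as in \eqref{lin}. Then $U^{n+1}\in\sigma+\cZ$, and ${\mathcal F}(U^{n+1})\in\eps^{n+1}\cY$ by \eqref{gain}. We finally set $U:=U^1+\sum_n{\bf 1}_{\eps\le\eps_n}(U^{n+1}-U^n)$. Each class is defined by countably many bounds. If $\eps_n$ decreases fast enough, we thus have $U-U^n\in\eps^n\cX$ for all $n$.
\end{proof}

\part{Exact solutions}

\section{An estimate modulo low frequencies}

\subsection{Rescaling and notation}

In Sections 4--6 we divide $(t,y,x)$ by $\eps$ and keep the same letters. The pulses now have width $1$, and the time interval has length $T/\eps$. Linear operators are conjugated by $e^{-\gamma t}$, so $\partial_t$ becomes $\dt:=\partial_t+\gamma$, whose symbol is $iz$.

We identify a function of $\zeta$ with the corresponding Fourier multiplier in $(t,y)$. Let $\|v\|_s$ be the norm of $\langle\zeta\rangle^sv$ in $L^2(\R^2\times\R_+)$, let $|v|_s$ be the $L^2$ norm of its trace on $x=0$, and set $N_s(v):=\|v\|_s+|v|_s$. A priori estimates are stated for $v\in H^1(\R_+;H^\infty(\R^2))$.

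The class $S^\mu$ consists of the symbols with $|\partial^\alpha_{t,y,x}\partial^{\alpha'}_{\tau,\eta}r|\lesssim\langle\zeta\rangle^{\mu-|\alpha'|}$. We use the standard calculus \cite[Chapter 18]{H} for the tangential operators $\Op(r)$. Our symbols are Fourier multipliers modulo $\eps S^\mu$. In a composition, all terms after the first therefore carry a factor $\eps$, and so do the remainders.

The pulses are located by the weights
\[
\varrho_m:=\langle y+\omega_mx\rangle^{-2},\qquad\varrho:=\eps+\sum_{m\in\cI}\varrho_m\,,\qquad\varrho^k:=\eps+\sum_{m\in\cI\setminus\{k\}}\varrho_m\,,
\]
where the superscript $k$ is an index. In this section we consider the operators
\begin{equation}\label{class}
L=\partial_x-\Op\big(\cA(Ju,\zeta)\big)+\Op(C)\,,\qquad\cB=\Op(B+J\beta+\beta')\,.
\end{equation}
Here $u(t,y,x)$ and $\beta(t,y)$ are real, and for a fixed $R_0$,
\begin{equation}\label{hyp}
u,\beta,C\in\eps S^0,\qquad\beta'\in\eps S^{-1},\qquad|\nabla_{t,y}u|\lesssim\eps\,\varrho\,{\bf 1}_{\eps x\le R_0}\,.
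\end{equation}
The real symbol $J(\tau,\eta)\in S^0$ serves only to construct solutions in Section \ref{sectproof}. We require $J\equiv1$ when $\gamma<1$.

\begin{prop}\label{HF}
For all $s$ and $n$, there is $C_*$ such that, for $\eps\le1/C_*$ and $\gamma\ge C_*\eps$,
\[
N_s(v)\le C_*\,\eps^{-2}\big(\|Lv\|_{s+1}+|\cB v|_{s+1}+N_{s-n}(v)\big)\,.
\]
The constant depends on only finitely many of the bounds in \eqref{hyp}.
\end{prop}

The proof follows the general plan of \cite{C}. The point is that the power of $\eps$ does not depend on $n$.

\subsection{The critical frequencies}

Let $c\in\mathsf C$. For $u$ and $z/\eta+c$ small, we write the eigenvalues of $\cA(u,\zeta)$ as $\lambda_j(u,\zeta)=i\eta\,\varpi_j(u,z/\eta)$, and its spectral projectors as $\Pi_j(u,\zeta)$. The functions $\varpi_j$ and $\Pi_j$ are analytic in $z/\eta$, and real when $z$ is real. We set $\lambda_j^0:=\lambda_j(0,\cdot)$, and let $\Pi_j^c$ be the projector at $u=0$, $z=-c\eta$. We have $|{\rm Re}\,\lambda_j|\simeq\gamma$, and we call $j$ outgoing if ${\rm Re}\,\lambda_j>0$, that is, if $\varpi_j'>0$. For $c=0$, this agrees with our earlier notation, since $\varpi_m(0,\xi)=\omega_m-\kappa_m\xi+O(\xi^2)$.

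\begin{lem}\label{tangent}
Let $j$ be outgoing and $m\in\cI$. Then $d_{jm}:=\omega_m-\partial_\eta{\rm Im}\,\lambda_j^0$ does not vanish identically on $\{\gamma=0\}$. For $c=0$, it does not vanish at $z=0$.
\end{lem}

\begin{proof}
For $c=0$ and $z=0$, we have $d_{jm}=\omega_m-\omega_j$. If $c\ne0$ and $d_{jm}\equiv0$, then $\varpi_j(0,\xi)=\omega_m+\kappa\,\xi$ near $\xi=-c$, with $\kappa>0$. The polynomial $\det(M_0-\xi K_0-\omega_m-\kappa\xi)$ then vanishes identically. Near $\xi=0$, this forces $\kappa=-\kappa_m<0$, a contradiction.
\end{proof}

We fix a small $\delta>0$, and then a much smaller $\delta'>0$. By analyticity, we may assume that the $d_{jm}$ are bounded away from zero when $\delta\le|\tau/\eta+c|\le5\delta$ and $\gamma\le10\,\delta'|\eta|$. For $1\le r\le5$, we define
\begin{align*}
\cC_c&:=\{|\tau/\eta+c|\le\delta\,,\ \gamma\le\delta'|\eta|\}\,,\\
\cC_c^r&:=\{|\tau/\eta+c|\le r\delta\,,\ 1+\gamma/\delta'\le2r|\eta|\}\,.
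\end{align*}
Note that $\cC_c\cap\{|\eta|\ge1\}\subset\cC_c^1$. For $r=1,\dots,4$, let $\chi_r(\zeta)\in S^0$ equal $1$ on $\cC_c^r$ and be supported in $\cC_c^{r+1/2}$. On all these sets, the size of the Lopatinskii determinant is measured by
\[
W(\zeta):=|z+c\eta|/|\zeta|\ge\gamma/|\zeta|\,.
\]

The matrix $Q_0:=\sum_j\Pi_j^c\,\Pi_j(u,\zeta)$ is invertible, and $Q_0\cA=(\sum_j\lambda_j\Pi_j^c)\,Q_0$. Let $\Pi_+^c$ be the sum of the outgoing $\Pi_j^c$. The kernel of $\Pi_+^cQ_0$ is the stable subspace. Hence the determinant of the square system $(B+\beta,\Pi_+^cQ_0)$ has a simple zero at $z/\eta=-c$ when $(u,\beta)=0$. This determinant is real for real $z$. By the implicit function theorem and Cramer's rule, there are a smooth real function $\tilde c(u,\beta)$ with $\tilde c(0,0)=c$, and a smooth matrix $\mathsf M(u,\beta,\zeta)$, homogeneous of degree $1$, such that
\begin{equation}\label{cramer}
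\mathsf M\begin{pmatrix}B+\beta\\ \Pi_+^cQ_0\end{pmatrix}=i(z+\tilde c\,\eta)\,I\,.
\end{equation}

On $\cC_c$, choose a line in $\E^s(\zeta)$ that depends analytically on $z/\eta$ and equals ${\rm Ker}\,B\cap\E^s(\zeta)$ at $z=-c\eta$. Let $\pi(\zeta)$ be the orthogonal projector on this line, so that $|B\pi|\lesssim W$. We set $\pi=0$ outside $\cC:=\cup_c\,\cC_c$.

We use the following form of Kreiss' estimate, see \cite{K,Met,Met2} and \cite[Chapter 9]{BS}.

\begin{theo}[Kreiss, M\'etivier]\label{Kreiss}
Let $\widetilde B(\zeta)$ be smooth, homogeneous of degree $0$, and injective on $\E^s(\zeta)$ for all $\zeta\ne0$ with $\gamma\ge0$. If $u$ is small in $L^\infty$ and $\|\nabla u\|_{L^\infty}\le1$, then for $\gamma\ge\gamma_0$,
\[
\gamma^{1/2}\|v\|_0+|v|_0\lesssim\gamma^{-1/2}\|\partial_xv-\Op(\cA(u,\zeta))v\|_0+|\widetilde Bv|_0\,.
\]
\end{theo}

The proof uses a symmetrizer that is smooth in $(u,\zeta)$. It requires only the block structure condition, which holds for each block by \cite{Met} and is preserved by direct sums and by conjugation. The theorem is usually stated for a matrix $\widetilde B$ with $p$ rows. The construction is local in $\zeta$, and locally $p$ rows of $\widetilde B$ suffice. For $\gamma\ge1$ the symmetrizer can be evaluated at the symbol $Ju$, with the same proof.

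We take $\widetilde B=(B,\chi\pi)$, where $\chi$ is a conic cutoff supported in $\cC$ and equal to $1$ on $\Upsilon$. After a dilation, the threshold becomes $\gamma\gtrsim\eps$. The term $\Op(C)$ and the commutator with $\langle\zeta\rangle^s$ are $O(\eps)$ and can be absorbed. For $\gamma/\eps$ large, we get
\begin{equation}\label{K}
\gamma^{1/2}\|v\|_s+|v|_s\lesssim\gamma^{-1/2}\|Lv\|_s+|Bv|_s+|\pi v|_s\,.
\end{equation}
Since $|Bv|_s\lesssim|\cB v|_s+\eps|v|_s$, we may also replace $B$ by $\cB$ in \eqref{K}.

\subsection{Proof of Proposition \ref{HF}}\label{proofHF}

We fix $c\in\mathsf C$. The symbols $Q_0,\lambda_j,\tilde c,\mathsf M$ are evaluated at $(Ju,J\beta)$.

\step{Step 1: decoupling.}
We use Taylor's method \cite{T}. For each $n$, we find $Q\in\chi_4Q_0+\eps S^{-1}$ and
\[
\cD\in\sum_j\big(\chi_4\lambda_j+(1-\chi_4)\gamma\big)\Pi_j^c+\eps S^0,
\]
with $\cD$ commuting with all the $\Pi_j^c$, such that
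\begin{equation}\label{dec}
\chi_3\big(\Op(Q)\,L-(\partial_x-\Op(\cD))\,\Op(Q)\big)=\Op(R)\,,\qquad R\in\eps S^{-n}.
\end{equation}
The principal symbols give \eqref{dec} for $n=0$, with any cutoff supported in $\cC_c^4$ in place of $\chi_3$. Suppose that \eqref{dec} holds for $n$ with such a cutoff $\chi$. Adding $YQ_0$ to $Q$ and $\cD'$ to $\cD$, with $Y\in\eps S^{-n-1}$ and $\cD'\in\eps S^{-n}$, changes the symbol of the bracket by
\[
\Big(\cD'+\Big[\sum\lambda_j\Pi_j^c\,,Y\Big]\Big)\,Q_0\mod\eps S^{-n-1}.
\]
Take for $\cD'$ the block diagonal part of $-\chi RQ_0^{-1}$. Obtain $Y$ by dividing its other blocks by the differences $\lambda_i-\lambda_k$. Then \eqref{dec} holds for $n+1$, with any cutoff supported where $\chi=1$.

\step{Step 2: the outgoing modes.}
Let $j$ be outgoing, and set $h_j:=\Pi_j^c\Op(Q)v$. Then
\begin{equation}\label{eqh}
\chi_3(\partial_x-\Op(\cD))\,h_j=F:=\Pi_j^c\big(\chi_3\Op(Q)Lv-\Op(R)v\big)\,.
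\end{equation}
Let ${\bf 1}_r$ be the indicator function of $\cC_c^r$. We claim that for $2<r<r'<3$, and all $s,s'$,
\begin{equation}\label{nest}
\gamma\|{\bf 1}_rh_j\|_s^2+|{\bf 1}_rh_j|_s^2\lesssim\gamma^{-1}\|F\|_s^2+\gamma\|{\bf 1}_{r'}h_j\|_{s-1/2}^2+\gamma\,N_{s'}(h_j)^2.
\end{equation}
We need a cutoff that is monotone along the Hamilton field $H:=\partial_x-\{{\rm Im}\,\lambda_j,\cdot\}$. Set
\[
\phi:=(\tau/\eta+c)^2-C_0\,\eps\Big(\arctan(\eps x)+\sum_{m\in\cI}d_{jm}\arctan(y+\omega_mx)\Big)\,.
\]
We have $H\arctan(y+\omega_mx)=(d_{jm}+O(\eps))\varrho_m$. Also, $H(\tau/\eta)$ and $Hd_{jm}$ are $O(|\nabla_{t,y}u|)$. By \eqref{hyp} and the choice of $\delta,\delta'$, we get $H\phi\le0$ on $\cC_c^3\cap\{|\tau/\eta+c|\ge\delta\}$, if $C_0$ is large and $\eps$ is small.

Let $\mathsf c:=\langle\zeta\rangle^s\,\chi^\flat\,\chi^\sharp(\phi)$, where $\chi^\sharp\ge0$ is nonincreasing and $\chi^\flat$ is a function of $|\eta|/(1+\gamma/\delta')$. We choose these two cutoffs so that their product equals $1$ near $\cC_c^r$ and is supported in $\cC_c^{r''}$ for some $r''<r'$. The derivatives of $\chi^\flat$ are supported where $\langle\zeta\rangle\lesssim1+\gamma$, and $\eps(1+\gamma)\lesssim\gamma$. Hence $w:=\Op(\mathsf c)h_j$ satisfies
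\[
(\partial_x-\Op(\cD))\,w=\Op(\mathsf c)F+\Op(\mathsf c')h_j+\eps\,\Op(S^0)w+\gamma\,\Op(S^{s-1})h_j\,,
\]
where $\mathsf c':=\langle\zeta\rangle^s\chi^\flat H(\chi^\sharp(\phi))\in\eps S^s$ is nonnegative. The last symbol is of order $-\infty$ away from $\cC_c^{r''}$.

We take the scalar product with $w$ and integrate over $x>0$. On the range of $\Pi_j^c$, the symbol $\cD$ is the sum of a scalar multiplier with real part $\gtrsim\gamma$, an imaginary scalar symbol in $\eps S^1$, and a symbol in $\eps(1+\gamma)S^0$. Thus ${\rm Re}\langle\Op(\cD)w,w\rangle\gtrsim\gamma\|w\|_0^2$. The sharp G\aa rding inequality for $\mathsf c\,\mathsf c'/\eps\ge0$ gives
\[
-{\rm Re}\langle\Op(\mathsf c')h_j,w\rangle\lesssim\eps\|{\bf 1}_{r'}h_j\|^2_{s-1/2}+\eps\|h_j\|_{s'}^2\,.
\]
We obtain the bound \eqref{nest} for $\gamma\|w\|_0^2+|w|_0^2$, and the claim follows.

We apply \eqref{nest} finitely many times, with increasing $r\in[5/2,3)$ and decreasing $s$, and we take $R$ of order $-n-1$. For the sum $h$ of the outgoing $h_j$, this yields
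\begin{equation}\label{esth}
|\chi_2h|_{s+1}\lesssim\gamma^{-1/2}\|Lv\|_{s+1}+N_{s-n}(v)\,.
\end{equation}

\step{Step 3: the transport equation on the boundary.}
Quantizing \eqref{cramer}, we obtain on $x=0$
\begin{equation}\label{transport}
\big(\dt+\Op(i\tilde c\eta)\big)\chi_1v=\chi_1\Op(\chi_4\mathsf M)\begin{pmatrix}\cB v\\ \chi_2h\end{pmatrix}+\eps\,\Op(S^0)\,v\,.
\end{equation}
The symbol $\tilde c\in c+\eps S^0$ is real. For $\gamma/\eps$ large, we therefore have
\begin{equation}\label{trest}
\gamma\,|w|_s\lesssim\big|\big(\dt+\Op(i\tilde c\eta)\big)w\big|_s\,.
\end{equation}
Hence $\gamma|\chi_1v|_s\lesssim|\cB v|_{s+1}+|\chi_2h|_{s+1}+\eps|v|_s$. On the other hand, $|\pi v|_s\lesssim\sum_c|\chi_1v|_s+|v|_{s-n}$. We insert these bounds and \eqref{esth} in \eqref{K}, and absorb $(\eps/\gamma)|v|_s$. Since $\gamma\ge\eps$, this proves Proposition \ref{HF}. \qed

\section{Linear stability of the pulses}

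We multiply $u^a$ by a smooth function of $\eps t$ that equals $1$ for $\eps t\le T$ and vanishes near $\eps t=T_1$, and we extend it by zero. Let $(L,\cB)$ be the linearization of \eqref{pb} at $u^a$:
\[
Lv=\partial_xv+K(u^a)\,\dt v-M(u^a)\,\partial_yv+(\rd K(u^a)\cdot v)\,\partial_tu^a-(\rd M(u^a)\cdot v)\,\partial_yu^a,
\]
and $\cB=\rd b(u^a)$. These operators satisfy \eqref{hyp}. We set $\cV:=L-L_0$.

\begin{theo}\label{stab}
There are constants $\Gamma$ and $r$ such that, for $\gamma=\Gamma\,\eps\,|\log\eps|$ and $\eps$ small,
\[
N_0(v)\le\eps^{-r}\big(\|Lv\|_r+|\cB v|_r\big)\,.
\]
\end{theo}

For $t\le T_1/\eps$, we have $e^{\gamma t}\le\eps^{-\Gamma T_1}$, so the weight costs only a power of $\eps$.

In this section, the implied constants do not depend on $\Gamma\ge1$, and $\eps$ is so small that $\gamma\le\eps^{1/2}$. We write $\fD$ for any quantity bounded by $\eps^{-r}(\|Lv\|_r+|\cB v|_r)$, where $r$ may increase from line to line. We set
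\[
\Theta:=(|\log\eps|/\gamma)^{1/2},\qquad Y_s:=\big|{\bf 1}_\cC\,(W+\gamma)^{1/2}v\big|_s\,,
\]
so that $\eps/\gamma\le\eps\,\Theta^2=1/\Gamma$. By \eqref{K},
\begin{equation}\label{KY}
\gamma\,\|v\|_s+\gamma^{1/2}|v|_s\lesssim Y_s+\fD\,.
\end{equation}
Proposition \ref{HF} then gives $Y_{4+n}\lesssim\eps^{-3}Y_4+\fD$ for every $n$. By interpolation,
\begin{equation}\label{band}
Y_s\lesssim\eps^{-\nu}\,Y_4+\fD\qquad\text{for every $s$ and every $\nu>0$.}
\end{equation}
Any term that gains a power of $\eps$ may thus lose derivatives. In view of \eqref{KY}, Theorem \ref{stab} follows, with $\Gamma$ large, from the inequality
\begin{equation}\label{goal}
Y_4\lesssim\Gamma^{-1}\,Y_4+\fD\,.
\end{equation}

\subsection{Structure of the coupling terms}

For a weight $w(y,x)$, we set $\|v\|_{s,w}:=\|w^{1/2}\langle\zeta\rangle^sv\|_{L^2}$. We let $\cS^\mu(w)$ be the class of symbols with
\[
|(\eps^{-1}\partial_t)^i\,\partial_{y,x}^\alpha\,\partial_{\tau,\eta}^{\alpha'}r|\lesssim w\,\langle\zeta\rangle^{\mu-|\alpha'|}.
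\]
The weights $\varrho,\varrho^k$ and their powers are temperate in $y$, uniformly in $(x,\eps)$. The calculus of \cite[Sections 18.5 and 18.6]{H} therefore applies to these classes and to the weighted norms. By Proposition \ref{approx} and Lemma \ref{classes}(a), $u^a$ is a sum of $\E_m$-valued terms in $\eps\cS^0(\varrho_m)$, $m\in\cI$, and of a remainder in $\eps^2\cS^0(1)$. In particular the symbol of $\cV$ lies in $\eps\cS^1(\varrho)$.

We say that $\Op(r)$ is {\sl null of order $\mu$} if, for every $k$,
\[
r\,\Pi_k\in\cN_k^\mu:=\eps\,\cS^\mu(\varrho^k)+\eps\,z\,\cS^{\mu-1}(\varrho)\,.
\]
Thus $v_k$ meets the $k$-th pulse only through its time derivative. Let $Z$ be the multiplier $|z|^{1/2}$, which commutes with the weights, and set
\[
\cG_s:=\sum_k\|v_k\|_{s,\varrho^k}+\|Zv\|_{s,\varrho}\,.
\]
Since $|z|\le|z|^{1/2}+|z|^{3/2}$, we have $\|\dt v\|_{s-1,\varrho}\lesssim\|Zv\|_{s,\varrho}$. An operator that is null of order $\mu$ therefore satisfies
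\begin{equation}\label{null}
\|\Op(r)v\|_{s,1/\varrho}\lesssim\eps\,\cG_{s+\mu}\,.
\end{equation}

\begin{lem}\label{structure}
(a) The operator $\cV-\sum_{m\in\cI}\Pi_m\cV\Pi_m$ is null of order $1$.

(b) In \eqref{dec}, $\cD$ differs from its constant coefficient part by an element of $\eps\cS^1(\varrho)$. For outgoing $j$, the operators $\chi_2\Pi_j^c\Op(R)$ and $\chi_4\Pi_j^cQ_0(0,\zeta)\cV$ are null, of orders $-n$ and $1$.
\end{lem}

\begin{proof}
Let $i\ne k$. Modulo $\eps^2\cS^0(1)\subset\eps\cS^0(\varrho^k)$, the coefficient of $\partial_y$ and the zero order term in $\Pi_i\cV\Pi_k$ are linear in the pulses, and are given by $q$. By \eqref{normal}, the $k$-th pulse does not contribute. The term in $\dt$ carries the factor $z$. Since $\varrho^j=\varrho$ for $j\in\cO$, this proves (a).

The construction of $Q,\cD,R$ takes place within the multipliers modulo $\eps\cS(\varrho)$, which gives the statement on $\cD$. For $r\in\eps\cS^\mu(\varrho)$, we note that
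\begin{equation}\label{comz}
\Op(z)\,\Op(r)=\Op(z\,r-i\partial_tr)\,,\qquad\partial_tr\in\eps^2\cS^\mu(1)\,.
\end{equation}
If $c\ne0$, the cutoffs $\chi_2,\chi_4$ belong to $zS^{-1}$, and (b) follows from \eqref{comz}.

Suppose that $c=0$. Let $\mathfrak N^\mu$ be the set of $r\in\eps\cS^\mu(\varrho)$ with $\Pi_ir\Pi_k\in\cN_k^\mu$ for $i\ne k$. Let $\mathfrak M^\mu$ be the sum of $\mathfrak N^\mu$ and of the multipliers in $S^\mu$ whose off-diagonal blocks lie in $zS^{\mu-1}$. In the block $(i,k)$, $i\ne k$, of a product, every term contains an off-diagonal block from the $k$-th column of one factor. Hence $\mathfrak M$ is an algebra, in which $\mathfrak N$ is an ideal. Using \eqref{comz} to move the factors $z$ to the right, we also see that the composition of $r\in\mathfrak M^\mu$ and $r'\in\mathfrak M^{\mu'}$ has its symbol in $rr'+\mathfrak N^{\mu+\mu'-1}$. Moreover $\partial_x\mathfrak M^\mu\subset\mathfrak N^\mu$.

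By (a), the symbol of $L-\partial_x$ lies in $\mathfrak M^1$. At $z=0$, the block $(i,k)$ of $Q_0^{\pm1}$ is $\pm\Pi_iq(u,\Pi_k\cdot)/(\omega_i-\omega_k)+O(|u|^2)$ for $i\ne k$. Taylor's formula in $z/\eta$ and \eqref{normal} give $\chi_4Q_0^{\pm1}\in\mathfrak M^0$. The induction leading to \eqref{dec} thus stays within $\mathfrak M$, and yields $R\in\mathfrak N^{-n}$. Finally, the outgoing rows of an element of $\mathfrak N^\mu$ are null.
\end{proof}

We shall also commute $Z$ with $\cV$. The function $|z|^{1/2}$ is Lipschitz in $\tau$ with constant $\gamma^{-1/2}$. The coefficients of $\cV$ are $O(\eps\varrho)$, and are smooth and compactly supported in $\eps t$. Young's inequality in $\tau$, for fixed $(y,x)$, gives for integers $s\ge0$
\begin{equation}\label{comZ}
\|[Z,\cV]v\|_{s,1/\varrho}\lesssim\eps^2\gamma^{-1/2}\|v\|_{s+1}\lesssim\eps\,\Theta\,Y_{s+1}+\fD\,.
\end{equation}

\subsection{Decay estimates near the pulses}

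A free wave with trace $b$ has $L^2$ norm of size $\gamma^{-1/2}|b|_0$. Near the pulses it is smaller.

\begin{lem}\label{waves}
Let $b(t,y)$ have its spectrum in $\cC_c\cup\cC_c^5$, let $x_0\ge0$, and set
\[
\psi:=\exp\big(ix\,{\rm Im}\,\lambda_j^0-|x-x_0|\,|{\rm Re}\,\lambda_j^0|\big)\,b\,.
\]

(a) If $c\ne0$, or if $j$ is outgoing, then $\|\psi\|_{s,\varrho}\lesssim\Theta\,|W^{1/2}b|_{s+1}$.

(b) There is $\nu_0\in(0,1/2]$ such that $\|\psi\|_{s,\varrho}\lesssim\gamma^{\nu_0-1/2}|b|_{s+1}$, if $j$ is outgoing and the spectrum lies in $\cC_c^5$.
\end{lem}

\begin{proof}
We may assume that $s=0$. We have $\eps\|\psi\|_0^2\lesssim|b|_0^2\lesssim\gamma^{-1}|W^{1/2}b|_1^2$, so only the weights $\varrho_m$ need attention. We take the Fourier transform in $t$ and fix $\tau$. Since $\varrho_m$ is integrable in $y$,
\begin{equation}\label{mink}
\|\psi\|_{0,\varrho_m}^2\lesssim\gamma^{-1}\int\Big(\int|\hat b|\,\rd\eta\Big)^2\rd\tau\,.
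\end{equation}
If $c\ne0$, then $|\eta|\simeq|z|$ on the spectrum, and
\[
\int W^{-1}\langle\zeta\rangle^{-2}\,\rd\eta\lesssim|z|\,\langle z\rangle^{-2}\log(2+|z|/\gamma)\lesssim|\log\eps|\,.
\]
The Cauchy-Schwarz inequality proves (a) in this case.

Now let $j$ be outgoing, and set $f(\eta):={\rm Im}\,\lambda_j^0-\omega_m\eta$. We expand $|\psi|^2$ and integrate along an entire line $y+\omega_mx={\rm const}$. Up to a constant, the result is at most
\[
\iint\frac{\gamma\,|\hat b(\eta)|\,|\hat b(\eta')|}{\gamma^2+|f(\eta)-f(\eta')|^2}\,\rd\eta\,\rd\eta'\lesssim\frac{\mathfrak m}{\gamma}\int|\hat b|^2\,\rd\eta\,,\qquad
\mathfrak m:=\sup_\xi\big|\{\eta:|f(\eta)-\xi|\le\gamma\}\big|\,,
\]
by Schur's test. If $c=0$, then $|f'|\gtrsim1$ on both half-lines, so $\mathfrak m\lesssim\gamma$. This proves (a) and (b) for $c=0$.

If $c\ne0$, then $f=\tau f_0(\eta/\tau)+O(\gamma)$, where $f_0$ is analytic near a compact interval, and is not constant by Lemma \ref{tangent}. Its critical points have finite order. Hence $\mathfrak m\lesssim|\tau|(\gamma/|\tau|)^{2\nu_0}$ for some $\nu_0>0$. Since $|\tau|\simeq\langle\zeta\rangle$ on $\cC_c^5$, this proves (b).
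\end{proof}

\begin{prop}\label{decay}
For every integer $s\ge0$, we have $\cG_s\lesssim\Theta\,Y_{s+3}+\fD$.
\end{prop}

\begin{proof}
We split $v=v'+v''$, where
\[
v'':=e^{x\cA(0,\zeta)}\,{\bf 1}_{\cC\setminus\cC_0}\,\pi\,v|_{x=0}
\]
is the free wave amplified at the other critical frequencies. By Lemma \ref{waves}(a),
\[
\|v''\|_{s,\varrho}+\|Zv''\|_{s+1,\varrho}\lesssim\Theta\,Y_{s+3}\,.
\]

We next apply \eqref{K} to $Zv'$. Since $L_0v''=0$,
\[
LZv'=ZLv-[Z,\cV]v-\cV Zv''\,,\qquad\text{so}\qquad\|LZv'\|_s\lesssim\eps\,\Theta\,Y_{s+3}+\fD\,.
\]
On the boundary, $\pi v'={\bf 1}_{\cC_0}\pi v$, and $|z|=W|\zeta|$ on $\cC_0$. Hence $|\pi Zv'|_s\lesssim Y_{s+1}$. From $|B\pi|\lesssim W$ and \eqref{KY}, we also get
\[
|BZv'|_s\lesssim|\cB v|_{s+1}+\eps|v|_{s+1}+Y_{s+1}\lesssim Y_{s+1}+\fD\,.
\]
Thus \eqref{K} gives $\|Zv'\|_s\lesssim\Theta\,Y_{s+3}+\fD$.

It remains to bound $v'_k$ with the weight $\varrho^k$. The constant $\eps$ in this weight is handled by \eqref{KY}, which also holds for $v'$. For $m\ne k$, we use a bounded multiplier in the manner of Alinhac's ghost weight \cite{Al}. We have
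\[
X_kv_k'=\Pi_k\big(Lv-\cV v-K_0\,\dt v'\big)\,,\qquad X_k\arctan(y+\omega_mx)=(\omega_m-\omega_k)\,\varrho_m\,.
\]
Apply $\langle\zeta\rangle^s$ to the first equation, and take the scalar product with $\arctan(y+\omega_mx)\,\langle\zeta\rangle^sv'_k$. The arctangent does not depend on $t$, so $\dt$ can be shared equally between the two factors. We obtain
\[
\|v_k'\|_{s,\varrho_m}^2\lesssim|v'|_s^2+\|Zv'\|_s^2+\big(\|Lv\|_s+\eps\|v\|_{s+1}\big)\|v'\|_s\,.
\]
By \eqref{KY}, the right side is $\lesssim(\Theta\,Y_{s+3}+\fD)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

We prove \eqref{goal}. Fix $c\in\mathsf C$. For outgoing $j$, we shall use Green's formula
\begin{equation}\label{green}
\langle w|_{x=0},b\rangle=-\langle(\partial_x-\lambda_j^0)\,w,\psi\rangle\,,\qquad\psi:=\exp\big(-x\overline{\lambda_j^0}\,\big)\,b\,.
\end{equation}
This $\psi$ is the function of Lemma \ref{waves} with $x_0=0$.

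\step{Step 1: low frequencies.}
Let ${\bf 1}_\flat$ be the indicator function of $\cC_c\cap\{|\eta|\le1\}$. By \eqref{cramer},
\[
|{\bf 1}_\flat W^{1/2}v|_0\lesssim|{\bf 1}_\flat W^{-1/2}Bv|_0+\sum_{j\ \rm outgoing}|{\bf 1}_\flat W^{-1/2}\,\Pi_j(0,\zeta)\,v|_0\,.
\]
Here $W\gtrsim\gamma$, so the first term on the right is $\lesssim(\eps/\gamma)Y_0+\fD$. We estimate the others by duality. Let $b=\Pi_j(0,\zeta)^*{\bf 1}_\flat b'$, with $|W^{1/2}b'|_0\le1$. Then \eqref{green} gives
\[
\langle v|_{x=0},b\rangle=\langle\cV v-Lv,\psi\rangle\,.
\]
The term $Lv$ contributes $\fD$. By \eqref{null} and Lemma \ref{waves}(a), the null part of $\cV$ contributes $\lesssim\eps\,\cG_1\,\Theta$.

The remaining terms are those with $m\in\cI$:
\[
\langle\Pi_m\cV v_m,\psi_m\rangle=\big\langle\cV Zv_m+[Z,\cV]v_m\,,\,Z^{-1}\psi_m\big\rangle\,.
\]
We have $|\Pi_j(0,\zeta)\Pi_m|\lesssim|z|/|\zeta|$. For $c=0$ this holds because $\Pi_j\Pi_m=0$, and for $c\ne0$ it is trivial. The Fourier transform of the trace of $Z^{-1}\psi_m$ is therefore $\lesssim|z|^{1/2}|\zeta|^{-1}|\hat b'|$. For every $c$,
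\[
\sup_\tau\int{\bf 1}_\flat\,\frac{|z|}{|\zeta|^2\,W}\,\rd\eta\lesssim|\log\eps|\,,\qquad\frac{|z|}{|\zeta|^2\,W}\le\frac1\gamma\,.
\]
Indeed, the integrand equals $1/|\zeta|$ if $c=0$, and is at most $1/|z+c\eta|$ otherwise. By \eqref{mink} for the weights $\varrho_m$, and by the second bound for the weight $\eps$, we get $\|Z^{-1}\psi_m\|_{0,\varrho}\lesssim\Theta$. With \eqref{comZ}, these terms are $\lesssim\eps\,(\cG_1+\Theta Y_1)\,\Theta+\fD$. Proposition \ref{decay} now gives
\begin{equation}\label{low}
|{\bf 1}_\flat(W+\gamma)^{1/2}v|_4\lesssim\eps\,\Theta^2\,Y_4+\fD=\Gamma^{-1}Y_4+\fD\,.
\end{equation}

\step{Step 2: the outgoing modes are small near the pulses.}
The argument of Step 1 loses derivatives. For $|\eta|\ge1$, we use instead the decoupled unknowns $h_j$ of Section \ref{proofHF}, with $n=6$ in \eqref{dec}. Write $h_j=h_j^0+\eps\,\Op(S^0)v$, where $h_j^0:=\chi_4\Pi_j^cQ_0(0,\zeta)v$. Then
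\[
(\partial_x-\lambda_j^0)\,h_j^0=\chi_4\Pi_j^cQ_0(0,\zeta)\,Lv-F^0,\qquad F^0:=\chi_4\Pi_j^cQ_0(0,\zeta)\,\cV v\,.
\]
The source $F^0$ is supported in $x\lesssim1/\eps$. By Lemma \ref{structure}(b) and \eqref{null}, $\|F^0\|_9\lesssim\eps\,\cG_{10}$. Its norm in $L^1_xH^9$ is thus $\lesssim\eps^{1/2}\cG_{10}$. We solve for $h_j^0$ by Duhamel's formula from $x=+\infty$, and apply Lemma \ref{waves}(b) to the contribution of each $x_0$. This gives $\|h_j^0\|_{8,\varrho}\lesssim\gamma^{\nu_0}\cG_{10}+\fD$. Also $\eps\|v\|_8\lesssim\eps^{1/2}\cG_8$. By Proposition \ref{decay}, and by \eqref{band} with $\nu=\nu_0/2$,
\begin{equation}\label{small}
\|h_j\|_{8,\varrho}\lesssim\gamma^{\nu_0}\,\Theta\,Y_{13}+\fD\lesssim\Theta\,Y_4+\fD\,.
\end{equation}

\step{Step 3: the outgoing traces.}
By \eqref{eqh} and Lemma \ref{structure}(b),
\[
(\partial_x-\lambda_j^0)\,\chi_2h_j=\eps\,\Op(\cS^1(\varrho))\,h_j-\chi_2\Pi_j^c\Op(R)v+\chi_2\Pi_j^c\Op(Q)Lv\,.
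\]
In the norm $\|\cdot\|_{7,1/\varrho}$, the right side is
\[
\lesssim\eps\,\|h_j\|_{8,\varrho}+\eps\,\cG_1+\fD\lesssim\eps\,\Theta\,Y_4+\fD\,,
\]
by \eqref{null}, \eqref{small} and Proposition \ref{decay}. Lemma \ref{waves}(a) gives $\|\psi\|_{-7,\varrho}\lesssim\Theta|W^{1/2}b|_{-6}$. From \eqref{green}, we conclude that
\begin{equation}\label{H}
\mathsf H:=|W^{-1/2}\chi_2h|_6\lesssim\Gamma^{-1}Y_4+\fD\,.
\end{equation}

\step{Step 4: conclusion.}
We return to \eqref{transport}. On the boundary, write $\chi_1v=w^0+w^1$, where
\[
w^0:=\frac{\chi_1\,\mathsf M(0,0,\zeta)}{i(z+c\eta)}\begin{pmatrix}0\\ \chi_2h\end{pmatrix}.
\]
This multiplier is $O(1/W)$, and $W+\gamma\lesssim\langle\zeta\rangle W$. Hence $|(W+\gamma)^{1/2}w^0|_5\lesssim\mathsf H$. The function $\Phi:=(\dt+\Op(i\tilde c\eta))w^1$ then satisfies
\[
|\Phi|_4\lesssim\eps\big(|w^0|_5+|\chi_2h|_5+|v|_4\big)+\fD\lesssim\eps\,\gamma^{-1/2}(\mathsf H+Y_4)+\fD\,.
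\]
By \eqref{trest}, $\gamma|w^1|_4\lesssim|\Phi|_4$. Moreover,
\[
|Ww^1|_4\lesssim|(z+c\eta)\,w^1|_3\lesssim|\Phi|_3+\eps|w^1|_4\lesssim|\Phi|_4\,.
\]
The Cauchy-Schwarz inequality gives
\[
|(W+\gamma)^{1/2}w^1|_4\lesssim\gamma^{-1/2}|\Phi|_4\lesssim(\eps/\gamma)(\mathsf H+Y_4)+\fD\,.
\]
With \eqref{H}, we obtain $|(W+\gamma)^{1/2}\chi_1v|_4\lesssim\Gamma^{-1}Y_4+\fD$. Adding \eqref{low} and summing over $c$ proves \eqref{goal}, and hence Theorem \ref{stab}. \qed

\section{Proof of Theorem \ref{main}}\label{sectproof}

\subsection{A tame inverse}

We write $\|\cdot\|_{(s)}$ for the full $H^s$ norm, in the rescaled variables, of a function or of a pair of interior and boundary data. A function is {\sl admissible} if it vanishes for $x>Vt$. Let $\cP_\phi$ be the linearization of the problem at $u^a+\phi$.

\begin{prop}\label{tame}
Let $k$ be a large even integer, and let $s\ge k$ be even. There is $r$ such that the following holds for small $\eps$. Let $\phi\in H^\infty(\Omega_{T/\eps})$ be admissible, with $\|\phi\|_{(k+2)}\le\eps^{4k}$. For admissible data $F$, the equation $\cP_\phi v=F$ has an admissible solution on $\Omega_{T/\eps}$, with
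\[
\|v\|_{(k)}\le\eps^{-r}\|F\|_{(k+1)}\,,\qquad\|v\|_{(s)}\le\eps^{-r}\big(\|F\|_{(s+1)}+\|\phi\|_{(s+2)}\|F\|_{(k+1)}\big)\,.
\]
\end{prop}

\begin{proof}
By density, we may take $F\in H^\infty$. We extend $\phi$ and $F$ by Seeley's reflection in $t$ to admissible functions supported in $t\le T_1/\eps$. For $k$ large, $\cP_\phi$ satisfies uniformly the finitely many bounds \eqref{hyp} required by Proposition \ref{HF} with indices $s=0$, $n=1$.

\step{Step 1: higher derivatives.}
For even $s$, $\langle\zeta\rangle^s$ is a differential operator. Apply it to the equations and use Leibniz's rule. The terms with at most two derivatives on the coefficients form a problem of type \eqref{class} for $\langle\zeta\rangle^sv$. The other terms are bounded in $\|\cdot\|_1$ and $|\cdot|_1$ by the Gagliardo-Nirenberg inequalities. For $\gamma=\Gamma\eps|\log\eps|$, Proposition \ref{HF} gives
\[
N_s(v)\lesssim\eps^{-2}\big(\|\cP_\phi v\|_{(s+1)}+N_{s-1}(v)+\|\phi\|_{(s+2)}\|v\|_{L^\infty}\big)\,.
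\]
We interpolate $N_{s-1}$ between $N_0$ and $N_s$, and recover normal derivatives from the equation:
\[
\|v\|_{(s)}\lesssim\eps^{-2s}\big(\|\cP_\phi v\|_{(s+1)}+N_0(v)+\|\phi\|_{(s+2)}\|v\|_{(2)}\big)\,.
\]
We take $k\ge r_0+1$, where $r_0$ is the exponent in Theorem \ref{stab}. Treating the terms that contain $\phi$ as sources in that theorem, we get
\[
N_0(v)\lesssim\eps^{-k}\big(\|\cP_\phi v\|_{(k)}+\|\phi\|_{(k)}\|v\|_{(k)}\big)\,.
\]
For $s=k$, the terms that contain $\phi$ are absorbed, and we obtain the first estimate. The second follows by substitution. Removing the weight $e^{-\gamma t}$ on $0\le t\le T_1/\eps$ costs a power of $\eps$.

\step{Step 2: existence.}
Now $\eps$ and $\phi$ are fixed, and constants may depend on them. Let $J$ be a dilate of a fixed cutoff in $(\tau,\eta)$ that equals $1$ near $0$. For $\vartheta\in[0,1]$, consider the problem \eqref{class} associated with $\cP_\phi$, with $(J,C)$ replaced by $(\vartheta J,\vartheta JC)$. We commute with $\langle\zeta\rangle^{s'}$, keeping two terms of the expansion of the commutator in the operator as in Step 1. For $\gamma$ large, $N_{s'-1}\le\gamma^{-1}N_{s'}$ is absorbed. For $s'=s+4$, we obtain
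\begin{equation}\label{large}
N_{s'}(v)\le C\big(\|Lv\|_{s'+1}+|\cB v|_{s'+1}\big)\,,
\end{equation}
uniformly in $\vartheta$ and $J$.

These problems differ from the constant coefficient problem by tangentially smoothing operators, which depend continuously on $\vartheta$. Consider the space of constant coefficient solutions whose data have $s'+1$ tangential derivatives in $L^2$, normed by the data. By \eqref{large}, the method of continuity applies in this space and gives a solution for $\vartheta=1$. We let $J\to1$ and pass to a weak limit.

The limit solves the constant coefficient problem with sources supported in $0\le t\le T_1/\eps$. It therefore vanishes for $t<0$, and it has $s'-2$ derivatives in $e^{\gamma t}L^2$ for every $\gamma>0$. It is admissible by finite speed of propagation. By density, the estimates of Step 1 apply to it.
\end{proof}

\subsection{The iteration scheme}

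We use Moser's scheme \cite{Mo}. Let $\Phi(\phi)$ be the error made by $u^a+\phi$ in the rescaled problem \eqref{pb}, including the perturbation $g_\eps$. Thus $\Phi'(\phi)=\cP_\phi$. In Proposition \ref{tame} we take $s:=k+32$, and we set
\[
\theta_0:=\eps^{-r-k},\qquad\theta_{i+1}:=\theta_i^{3/2}.
\]
By Proposition \ref{approx}, $\|\Phi(0)\|_{(s+1)}\le\theta_0^{-14}$ if $\eps$ is small and the integer $n$ in Theorem \ref{main} is large.

Choose $\rho\in{\mathcal C}_0^\infty(\{t>0,\,x<0\})$, with integral $1$ and vanishing moments of orders $1$ to $30$. Let $S_\theta$ be convolution with $\theta^3\rho(\theta\,\cdot)$. It acts on functions on $\Omega_{T/\eps}$ and preserves admissibility. We start from $\phi_0=0$. We solve $\cP_{\phi_i}v_i=-\Phi(\phi_i)$ by Proposition \ref{tame}, and set $\phi_{i+1}:=\phi_i+S_{\theta_i}v_i$. We claim that
\[
\|\Phi(\phi_i)\|_{(k+1)}\le\theta_i^{-14},\qquad1+\|\phi_i\|_{(s+2)}\le\theta_i^6\,,\qquad\|\phi_i\|_{(k+2)}\le\sum_{l<i}\theta_l^{-11}\le\eps^{4k}.
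\]
Assume this for $i$. Since $\|\Phi(\phi_i)\|_{(s+1)}\lesssim1+\|\phi_i\|_{(s+2)}$, we have
\[
\|v_i\|_{(k)}\le\eps^{-r}\theta_i^{-14},\qquad\|v_i\|_{(s)}\lesssim\eps^{-r}\theta_i^6\,.
\]
The operator $S_{\theta_i}$ gains two derivatives at the cost of a factor $C\theta_i^2$, and $\eps^{-r}\le\eps^k\theta_i$. This gives the last two bounds for $i+1$. Taylor's formula gives
\[
\|\Phi(\phi_{i+1})\|_{(k+1)}\lesssim\|(1-S_{\theta_i})v_i\|_{(k+2)}+\|S_{\theta_i}v_i\|_{(k+2)}^2\lesssim\eps^{-2r}\theta_i^{-24}.
\]
For small $\eps$, the left side is therefore at most $\theta_i^{-21}=\theta_{i+1}^{-14}$, which proves the claim.

The sequence $(\phi_i)$ converges in $H^{k+2}$ to some $\phi$ with $\Phi(\phi)=0$ and $\|\phi\|_{(k+2)}\le\eps^{4k}$. Thus $u_\eps:=u^a+\phi$ solves \eqref{pb}, and $k$ is as large as we wish. In the original variables, $u^a-\eps\sigma\in\eps\cZ$. Lemma \ref{classes}(a) and Sobolev's embedding for $\phi$ give \eqref{err}.

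\subsection{Uniqueness}

Let $u'$ be another solution in $H^s$, with $s$ large. Suppose that $v:=u'-u_\eps$ vanishes up to a time $t_0<T/\eps$. It solves a homogeneous problem \eqref{class}, with $J=1$, $u=u_\eps$, and coefficients $C,\beta$ given by the mean value formula. If $t_1>t_0$ is close enough to $t_0$, then $v$ is as small as we wish in $H^s(\Omega_{t_1})$. We extend $\phi$ and $v$ beyond $t_1$, with compact support in time and comparable norms. The extended coefficients satisfy the bounds \eqref{hyp} needed for Proposition \ref{HF} with indices $0$ and $1$. For all large $\gamma$, it follows that
\[
\|e^{-\gamma t}v\|_0\le C_\eps\,\gamma\,e^{-\gamma t_1},
\]
because the sources are supported in $t\ge t_1$. Letting $\gamma\to\infty$, we get $v=0$ for $t<t_1$. Hence $v\equiv0$, and the proof of Theorem \ref{main} is complete. \qed

\section{Proof of Theorem \ref{mainshock}}\label{sectshock}

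We reduce \eqref{shock} to a problem of the form \eqref{pb}. To do so, we extend the front into the interior as the potential of an auxiliary sound wave.

\step{Step 1: an equivalent problem with a fixed boundary.}
Let ${\bf D}:=\partial_t+w\,\partial_y-\frac12\partial_x$, where $w$ is a large constant. For the unknowns $\mathsf p=(\mathsf p_0,\mathsf p_1,\mathsf p_2)$ and $U$, we consider in $x>0$ the system
\begin{equation}\label{aux}
\begin{gathered}
{\bf D}\mathsf r=\partial_y\mathsf p_1+\partial_x\mathsf p_2\,,\qquad{\bf D}\mathsf p_1=\partial_y\mathsf r\,,\qquad{\bf D}\mathsf p_2=\partial_x\mathsf r\,,\qquad
\mathsf r:=\mathsf p_0+w\,\mathsf p_1-\tfrac12\mathsf p_2\,,\\
\partial_tU+\rd f_1(U)\,\partial_yU+\frac{\rd f_2(U)-\mathsf p_0-\mathsf p_1\,\rd f_1(U)}{1+\mathsf p_2}\,\partial_xU=0\,,
\end{gathered}
\end{equation}
with the algebraic boundary condition $\mathsf p_0[U]+\mathsf p_1[f_1]-[f_2]=\eps^2G$. We require $(\mathsf p,U)=(0,\underline U)$ for $t<0$.

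For any solution, ${\bf D}(\partial_x\mathsf p_1-\partial_y\mathsf p_2)=0$. The field ${\bf D}$ is outgoing, so $\partial_x\mathsf p_1=\partial_y\mathsf p_2$. The equations then give $\partial_t\mathsf p_1=\partial_y\mathsf p_0$ and $\partial_t\mathsf p_2=\partial_x\mathsf p_0$. Hence $\mathsf p=\nabla_{t,y,x}\Psi$, where $\Psi:=\int_{-\infty}^t\mathsf p_0$. If $|\mathsf p_2|\le1/2$, the change of variable $x\mapsto x+\Psi(t,y,x)$ turns $U$ into a solution of \eqref{shock}, with $\psi=\Psi|_{x=0}$.

\step{Step 2: verification of the assumptions.}
The system \eqref{aux} has two diagonal blocks, each hyperbolic with constant multiplicity. The first has one incoming characteristic. The total number of incoming characteristics thus equals the number of boundary conditions, and Assumption \ref{A1} holds.

The eigenvalues $i\omega$ of $\cA$ for the first block are given by
\[
\omega=2(z+w\eta)\qquad\text{or}\qquad(z+w\eta-\omega/2)^2=\eta^2+\omega^2.
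\]
Its stable subspace is spanned by $\mathsf p=(z,\eta,\omega)$, where $\omega$ is a root of the second equation. The Lopatinskii determinant of \eqref{aux} is therefore Majda's determinant \eqref{Majda}. On the finitely many lines of $\Upsilon$, the three values of $\omega/\eta$ are real for large $w$, and are equivalent to $2w$, $2w/3$ and $-2w$. They are thus distinct from each other and from those of the second block. So Assumptions \ref{A2} and \ref{A3} hold.

Assumption \ref{A4} holds because the eigenspaces of the first block are lines, and the second block is conservative at $\mathsf p=0$.

\step{Step 3: conclusion.}
The $\mathsf p$-component of $e$ is nonzero, since $\rd f_2(\underline U)$ is invertible. We normalize it to be $e_0=(0,1,\omega_0)$, where $0$ labels the auxiliary incoming phase. Theorem \ref{main} applies to \eqref{aux}. Since $\partial_y\psi=\mathsf p_1|_{x=0}$, the estimate \eqref{err} gives Theorem \ref{mainshock}.

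It remains to check that the auxiliary wave leaves no trace in the amplitude equation. The first block has constant coefficients, so $q(\cdot,e_0)=0$, and $q$ has no $\mathsf p$-component. For $\mathsf p_0=0$ and $U=\underline U$, the second block of $M$ is $(1+\mathsf p_2)(I+\mathsf p_1M_0)^{-1}M_0$. Hence $q(e_0,e_l)\in\E_l$. All the coefficients $\mu_{jkl}$ with an auxiliary index therefore vanish. The auxiliary modes contribute $\ub\,[U]$ to $\iota$, and $\rd^2b(0)(e,e)$ does not involve $\omega_0$. The auxiliary profile solves a linear transport equation. Thus neither \eqref{MR} nor $T^*$ depends on $w$. \qed

\appendix
\section{The other candidates for the amplitude equation}\label{app}

In \cite[Appendix B]{CW}, the integral $\int_0^{+\infty}$ in $\F_{jkl}$ is replaced by
\[
\vartheta\int_0^{+\infty}-\,(1-\vartheta)\int_{-\infty}^0\,,\qquad0\le\vartheta\le1\,.
\]
The value $\vartheta=1$ gives \eqref{MR}, and $\vartheta=1/2$ gives the formal large period limit of the equation for wavetrains. Let $a^\vartheta$ denote a solution of the modified equation.

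As in \cite{CW}, take $\cI=\{1,3\}$ and $\cO=\{2\}$. We assume that
\begin{equation}\label{nonlocal}
(\omega_3-\omega_2)\,\mu_{231}\ne(\omega_1-\omega_2)\,\mu_{213}\,.
\end{equation}
Otherwise \eqref{ibp} reduces all these equations to the same Burgers equation. Condition \eqref{nonlocal} holds for the Euler example of \cite[Appendix A]{CW}, where the kernel of the corresponding periodic multiplier is shown to be unbounded.

\begin{cor}
Let the assumptions of Theorem \ref{main} and \eqref{nonlocal} hold, and let $\vartheta<1$. If $u_\eps|_{x=0}=\eps\,a^\vartheta(t,y/\eps)\,e+o(\eps)$ uniformly for $t\le T$, then the Fourier transform of $a$ in $\theta$ satisfies
\begin{equation}\label{degenerate}
\hat a\big(t,(\omega_3-\omega_2)\xi\big)\;\hat a\big(t,(\omega_2-\omega_1)\xi\big)=0\qquad\text{for all }t\le T,\ \xi\in\R\,.
\end{equation}
There are arbitrarily small sources $G\in\mathscr S$ for which \eqref{degenerate} fails for every $T>0$.
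\end{cor}

\begin{proof}
By \eqref{err}, we must have $a^\vartheta=a$. We subtract the two equations and use the decay in $\theta$. It follows that $\sum'\mu_{jkl}\F_{jkl}(a,\partial_\theta a)$ vanishes when the integrals are taken over all of $\R$. Take the arguments of the two factors as integration variables. The Fourier transform of this sum at $(\omega_3-\omega_1)\xi$ is then a nonzero constant times
\[
\xi\,\big((\omega_3-\omega_2)\mu_{231}-(\omega_1-\omega_2)\mu_{213}\big)\,\hat a\big(t,(\omega_3-\omega_2)\xi\big)\,\hat a\big(t,(\omega_2-\omega_1)\xi\big)\,,
\]
which gives \eqref{degenerate}.

Finally, let $a:=\chi(t)\,\partial_\theta e^{-\theta^2}$, where $\chi$ is smooth, small, zero for $t\le0$ and positive for $t>0$. The left side of \eqref{MR} is the $\theta$-derivative of an element of $\mathscr S$, so $a$ solves \eqref{MR} for a suitable $G\in\mathscr S$. It violates \eqref{degenerate} at every positive time.
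\end{proof}

\end{document}
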